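\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DTL}{\mathbf{DTL}}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\hf}{{\ast}}

\begin{document}

\title{The Dynamic Topological Logic of $\R^2$\\ is that of All Locally Connected Complete Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamic topological logic ($\DTL$) describes a continuous self-map of a topological space using the modalities `interior', `next' and `henceforth'. Fern\'andez-Duque proved that a formula satisfiable in a locally finite Kripke frame is satisfiable on $\R^2$. This condition is sufficient but not necessary, and it does not determine how the logic of $\R^n$ in the full language depends on $n$.

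We prove that a set of formulas is satisfiable on $\R^2$ if and only if it is satisfiable on some locally connected complete metric space. One fixed Lipschitz map of the plane serves for all such sets. In particular, the spaces $\R^n$ with $n\geq2$ all have the same logic, even when the universal modality is added. We then determine exactly which locally connected complete metric spaces have the logic of the plane: they are those that contain a comb of every finite order. Finally, we show that for $C^1$ maps the logics of the spaces $\R^n$ are pairwise distinct, whereas for homeomorphisms they all coincide with the logic of a translation of the line.
\end{abstract}

\section{Introduction}

When $\Box$ is read as topological interior, the modal formulas valid in all spaces are the theorems of $\mathbf{S4}$. By the theorem of McKinsey and Tarski \cite{tarski}, the same logic is obtained from any one separable metric space without isolated points. Kripke semantics is a special case of topological semantics: a {\em Kripke frame} is a preordered set $\langle W,R\rangle$, and its open sets are the upward closed ones. The frame is {\em locally finite} if each set $R[w]=\{v:Rwv\}$ is finite.

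Dynamic topological logic \cite{arte,kremer} adds the temporal operators $\nx$ (`next') and $\hf$ (`henceforth'). A {\em model} is a triple $\langle X,f,V\rangle$, where $X$ is a space, $f:X\to X$ is continuous, and $V$ assigns a subset of $X$ to each of countably many variables. We extend $V$ by the Boolean clauses and by
$$V(\Box\varphi)=V(\varphi)^\circ,\qquad V(\nx\varphi)=f^{-1}V(\varphi),\qquad V(\hf\varphi)=\bigcap_{n\geq0}f^{-n}V(\varphi).$$
We write $\Diamond$ for $\neg\Box\neg$ and $x\models\varphi$ for $x\in V(\varphi)$. A set of formulas is {\em satisfiable on $X$} if all its members hold at one point of some model based on $X$, and $\DTL(X)$ is the set of formulas valid in all such models. The universal modality is defined by $V(\forall\varphi)=X$ if $V(\varphi)=X$ and $V(\forall\varphi)=\emptyset$ otherwise. Formulas do not contain $\forall$ unless we say so.

Unlike in the static case, the logic depends on the space. The $\hf$-free fragment $\DTL^\nx$, also called $\mathbf{S4C}$, is incomplete for $\R$ \cite{kremer,slav2}. Slavnov \cite{slav} proved it complete for the class of all Euclidean spaces. Fern\'andez-Duque \cite{fd} then showed that any formula with a locally finite Kripke model has a model on $\R^2$, so that $\DTL^\nx$ and some larger fragments are complete for the plane. For the full language he proved in \cite{metric} that every satisfiable formula is satisfiable on $\mathbb Q$, and that every formula satisfiable on a complete metric space is satisfiable on the Cantor space. More recently, Vooijs and Fern\'andez-Duque \cite{vooijs} showed that the logic of all Kripke frames is computably enumerable.

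None of these results identifies the full logic of the plane. The language detects local connectedness \cite[Section 7]{fd}, so the Cantor space satisfies too many formulas. Locally finite frames satisfy too few: the formula $\hf\Box p\wedge\neg\Box\hf p$ has no Kripke model, but it holds at the origin if $f(x)=2x$ and $V(p)$ is the open unit disc (compare \cite{kremer}). To our knowledge, it was not known whether $\DTL(\R^2)=\DTL(\R^3)$.

We replace locally finite frames by {\em admissible} spaces, which are the locally connected spaces with a weak completeness property. Locally finite frames are admissible, and so is every locally connected space that is completely metrizable or locally compact Hausdorff. Our main result, Theorem \ref{main}, gives a single Lipschitz map of $\R^2$ that satisfies every set of formulas satisfiable on an admissible space. As the plane is itself admissible, this condition is necessary as well as sufficient, and
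$$\DTL(\R^n)=\DTL(\R^2)\qquad\text{for all }n\geq2.$$
Theorem \ref{class} is a dynamic counterpart of the McKinsey--Tarski theorem. It shows that a locally connected complete metric space has the logic of the plane if and only if it contains each of an explicit sequence of trees, which we call combs. Our characterizations are semantic; we do not give an axiomatization.

We take from \cite{slav,fd} the idea of using a separate region for each instant of time, and from \cite{fd} the idea of collapsing each region onto a nowhere dense tree inside the next. Combs are a particular kind of the segment trees used there. What is different here is that the target is no longer a Kripke frame, and that our maps into it are continuous and open only with respect to the countably many definable sets. A path can have this property in a space of any dimension.

Section 2 introduces these {\em exact} maps. In Section 3 we construct exact paths in admissible spaces, which already settles the case of homeomorphisms. Section 4 proves two extension lemmas for trees, and Section 5 constructs the combs. The main theorem is proved in Section 6 and the classification in Section 7. Section 8 shows that Lipschitz maps cannot be replaced by $C^1$ maps and that neither half of admissibility can be dropped. The standard facts we use, labeled (A1)--(A5), are listed in Appendix A.

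\section{Exact maps}

\begin{definition}[exact map]
Let $Z,Y$ be spaces and $\A$ a family of subsets of $Y$. A function $h:Z\to Y$ is {\em $\A$-continuous} if $\overline{h^{-1}(A)}\subset h^{-1}(\overline A)$ for all $A\in\A$, and {\em $\A$-open} if the reverse inclusion holds for all $A\in\A$. It is {\em $\A$-exact} if it is both.
\end{definition}

An {\em algebra} on $Y$ will be a countable family that contains $Y$ and is closed under Boolean operations and topological closure. For an algebra $\A$, being $\A$-continuous means that the open members of $\A$ have open preimages. If $M=\langle Y,g,V\rangle$ is a model, the sets $V(\varphi)$ form an algebra $\A_M$ that is closed under $g^{-1}$. Allowing $\forall$ in $\varphi$ does not enlarge it.

We will use the following observations without comment. A continuous map is $\A$-continuous, and a continuous open map is $\A$-exact, for every $\A$. If $k$ is $\A$-exact and $v$ is exact for $k^{-1}\A=\{k^{-1}(A):A\in\A\}$, then $kv$ is $\A$-exact. Exactness passes to open subspaces of the domain. Finally, a map is $\A$-continuous, or $\A$-exact, if its restrictions to the members of an open cover or of a locally finite closed cover are. Indeed, for such a cover the closure of a set is the union of the relative closures of its traces.

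The next lemma is the usual bisimulation argument \cite{kremer,slav,fd}.

\begin{lemma}\label{truth}
Let $M=\langle Y,g,V\rangle$ be a model, $f:X\to X$ a continuous map, and $Z\subset X$ an open set with $f(Z)\subset Z$. Suppose that $h:Z\to Y$ is $\A_M$-exact and that $hf=gh$ on $Z$. Put $V'(p)=h^{-1}V(p)$ for each variable $p$. Then
$$Z\cap V'(\varphi)=h^{-1}V(\varphi)$$
for every formula $\varphi$. If $Z=X$ and $h(X)$ meets every nonempty member of $\A_M$, this holds also for formulas with $\forall$.
\end{lemma}
\proof
Use induction on $\varphi$. The Boolean steps are clear. The step for $\Diamond$ follows from exactness, since $Z$ is open. The steps for $\nx$ and $\hf$ follow from $hf^n=g^nh$. Under the additional hypothesis, $h^{-1}V(\neg\varphi)$ is empty only when $V(\neg\varphi)$ is, which gives the step for $\forall$.
\endproof

\section{Admissible spaces and exact paths}

Our completeness property is a variant of having a stationary winning strategy in the strong Choquet game; see \cite{dm} for related notions.

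\begin{definition}[admissible space]
A space $Y$ is {\em cluster-complete} if to each open set $O$ and each $y\in O$ one can assign an open set $\sigma(y,O)$ so that:

\smallskip\noindent{\bf (cc1)} $y\in\sigma(y,O)\subset O$;

\smallskip\noindent{\bf (cc2)} if the sets $O_n$ are open, $y_n\in O_n$ and $O_{n+1}\subset\sigma(y_n,O_n)$ for all $n$, then the sequence $(y_n)$ has a cluster point in $\bigcap_nO_n$.

\smallskip\noindent A space is {\em admissible} if it is locally connected and cluster-complete. No separation axiom is assumed.
\end{definition}

\begin{lemma}\label{examples}
Completely metrizable spaces and locally compact Hausdorff spaces are cluster-complete. Kripke frames with no infinite strictly ascending chain, and in particular locally finite frames, are admissible.
\end{lemma}
\proof
By (A1), a space of the first two kinds is the intersection $Y$ of open sets $G_0\supset G_1\supset\cdots$ in a compact Hausdorff space, in which we take closures. Using regularity, choose $\sigma(y,O)$ so that $\overline{\sigma(y,O)}\cap Y\subset O$, and so that $\overline{\sigma(y,O)}\subset G_m$ for the least $m$ with $\overline O\not\subset G_m$, if there is one. For a sequence as in (cc2), induction gives $\overline{O_{n+1}}\subset G_n$. By compactness $(y_n)$ has a cluster point. It lies in every $\overline{O_{n+1}}$, hence in $Y$, and hence in every $O_n$.

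In a Kripke frame, $R[y]$ is the least neighborhood of $y$ and is connected. Put $\sigma(y,O)=R[y]$. A sequence $(y_n)$ as in (cc2) is $R$-increasing, so from some index $N$ on its terms are all related to one another in both directions. Then $y_N$ is a cluster point and lies in $R[y_n]\subset O_n$ for all $n$.
\endproof

\begin{lemma}\label{cone}
Every model on an admissible space $Y$ extends to a model on a connected admissible space in which the points of $Y$ satisfy the same formulas as before.
\end{lemma}
\proof
Add a fixed point $\bot$ whose only neighborhood is the whole space $Y^+=Y\cup\{\bot\}$, keeping the open sets of $Y$ open. The space $Y^+$ is connected and locally connected, and the extended map is continuous. Put $\sigma(\bot,Y^+)=Y^+$, and $\sigma(y,Y^+)=Y$ for $y\in Y$. A sequence as in (cc2) is either constantly $\bot$, or has a tail to which (cc2) for $Y$ applies. Truth is preserved because $Y$ is open and invariant.
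\endproof

Given an algebra $\A=\{A_0,A_1,\dots\}$ on $Y$, let $N_n(y)$ be the intersection of those open sets among $Y,A_0,\dots,A_n$ that contain $y$. The next proof adapts the classical construction of paths from chains of connected open sets.

\begin{lemma}\label{path}
Let $\A$ be an algebra on an admissible space $Y$, let $U\subset Y$ be open and connected, and let $y',y''\in U$. There is an $\A$-exact map $\gamma:[0,1]\to Y$ with values in $U$ such that $\gamma(0)=y'$ and $\gamma(1)=y''$.
\end{lemma}
\proof
We construct successively finer subdivisions $\mathcal P_n$ of $[0,1]$ into finitely many closed intervals of length at most $2^{-n}$. We also define $\gamma$ at their endpoints, and attach to each $I\in\mathcal P_n$ a connected open set $U_I$ containing the values of $\gamma$ at both endpoints of $I$. Begin with $\mathcal P_0=\{[0,1]\}$ and $U_{[0,1]}=U$.

Let $I=[s,t]\in\mathcal P_n$. For $y\in U_I$, put $O(y)=U_I\cap N_n(y)$ and let $W(y)$ be the component of $y$ in $\sigma(y,O(y))$. These components form an open cover of the connected set $U_I$, so any two points of $U_I$ are joined by a finite chain of them. Concatenating chains, we find $r\geq2$ and points $z_0,\dots,z_r$, $y_1,\dots,y_r$ of $U_I$ such that:

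\smallskip\noindent{\bf (ch1)} $z_{l-1},z_l\in W(y_l)$ for $1\leq l\leq r$;

\smallskip\noindent{\bf (ch2)} $y_1=z_0=\gamma(s)$ and $y_r=z_r=\gamma(t)$;

\smallskip\noindent{\bf (ch3)} each $A_i$ with $i\leq n$ that meets $U_I$ contains some $z_l$.

\smallskip\noindent Divide $I$ into $r$ equal intervals and give $\gamma$ the values $z_0,\dots,z_r$ at their endpoints. If $J$ is the $l$-th interval, put $y_J=y_l$, $O_J=O(y_l)$ and $U_J=W(y_l)$. This defines $\mathcal P_{n+1}$.

A point $t$ that is never an endpoint is interior to a unique $I_n\in\mathcal P_n$ for each $n$. For $n\geq1$ we have
$$O_{I_{n+1}}\subset U_{I_n}\subset\sigma(y_{I_n},O_{I_n}).$$
By (cc2) we may let $\gamma(t)$ be a cluster point of $(y_{I_n})$ in $\bigcap_nU_{I_n}$. Now $\gamma$ is defined everywhere, and $\gamma(I)\subset U_I$ for every interval $I$ of the construction.

Suppose that $A_i$ is open and $\gamma(t)\in A_i$. If $t$ is never an endpoint, then $y_{I_{n+1}}\in A_i$ for some $n\geq i$, and so $\gamma(I_{n+1})\subset N_n(y_{I_{n+1}})\subset A_i$. Otherwise $t$ is an endpoint in $\mathcal P_n$ for some $n\geq i$. By (ch2), each $J\in\mathcal P_{n+1}$ containing $t$ has $y_J=\gamma(t)$, and so $\gamma(J)\subset A_i$. In both cases a neighborhood of $t$ is mapped into $A_i$. Thus $\gamma$ is $\A$-continuous.

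Suppose next that $\gamma(t)\in\overline{A_i}$, and let $t\in I\in\mathcal P_n$ with $n\geq i$. The neighborhood $U_I$ of $\gamma(t)$ meets $A_i$, so by (ch3) the interval $I$ meets $\gamma^{-1}(A_i)$. Thus $\gamma$ is $\A$-open.
\endproof

\begin{theorem}\label{openmaps}
If a set of formulas is satisfied in a model $M=\langle Y,g,V\rangle$ with $Y$ admissible and $g$ open, then it is satisfiable on $\R$ with the map $x\mapsto x+1$. Hence, for every $n\geq1$, the logic of homeomorphisms of $\R^n$ is the logic of this translation.
\end{theorem}
\proof
Let the set hold at $y_0$, and take an $\A_M$-exact path $\gamma$ with $\gamma(0)=y_0$. Put $h(m+t)=g^m\gamma(2|t|)$ for $m\in\N$ and $|t|<1/2$. Since $g^m$ is continuous and open and $g^{-m}\A_M\subset\A_M$, the map $h$ is $\A_M$-exact, and Lemma \ref{truth} applies. For the last claim, note that $\R^n$ is admissible and that a translation of $\R^n$ projects onto the translation of $\R$.
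\endproof

Boudou, Di\'eguez, Fern\'andez-Duque and Kremer \cite[Question 3]{jungle} ask whether an intuitionistic temporal formula that can be falsified on some $\R^n$ with a homeomorphism can always be falsified on $\R$. Theorem \ref{openmaps} gives a positive answer through the G\"odel--Tarski translation, since for open maps both of their readings of `henceforth' are expressed by $\Box\hf$.

\section{Extension lemmas for trees}

If $g$ is not open and $k$ is $\A_M$-exact, then $gk$ is still $\A_M$-continuous but need not be exact. We will restore exactness by adding branches to the domain.

By a {\em tree} we mean a nonempty compact metric space in which any two distinct points are joined by a unique arc, and this arc is isometric to an interval. For $\lambda\in[0,1]$, we write $[x,y]_\lambda$ for the point on the arc from $x$ to $y$ at distance $\lambda d(x,y)$ from $x$. It depends continuously on $(x,y,\lambda)$. If intervals of summable lengths are attached to a tree, each by one endpoint, then the result with its path metric is again a tree.

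\begin{lemma}\label{grow}
Let $\A$ be an algebra on a connected admissible space $Y$, and let $y^*\in Y$. If $T$ is a tree and $j:T\to Y$ is $\A$-continuous, then $j$ extends to an $\A$-exact map $k:T'\to Y$ on a tree $T'\supset T$, with $y^*\in k(T')$.
\end{lemma}
\proof
For $A\in\A$, choose a countable dense subset $D_A$ of $j^{-1}(\overline A)$. Let $(t_i,B_i)_{i\geq1}$ list the pairs $(t,A)$ with $A\in\A$ and $t\in D_A$, each infinitely often. The component of $j(t_i)$ in $N_i(j(t_i))$ is open, so it meets $B_i$. Lemma \ref{path} gives an $\A$-exact path $\gamma_i$ in this component from $j(t_i)$ to a point of $B_i$. Also choose any $t_0\in T$ and an $\A$-exact path $\gamma_0$ from $j(t_0)$ to $y^*$. Form $T'$ by attaching an interval $J_i$ of length $2^{-i}$ at $t_i$ for each $i\geq0$, and let $k$ follow $\gamma_i$ along $J_i$.

The sets $J_i\setminus\{t_i\}$ are open in $T'$, so we need only check exactness at points $t\in T$. Suppose that $A_l$ is open and $j(t)\in A_l$. The restriction of $k$ to $T\cup J_0\cup\dots\cup J_l$ is $\A$-continuous, so for some $\varepsilon>0$ it maps all points within $\varepsilon$ of $t$ into $A_l$. If $i>l$ and $J_i$ has a point within $\varepsilon$ of $t$, then $t_i$ is such a point. Hence $j(t_i)\in A_l$ and $k(J_i)\subset N_i(j(t_i))\subset A_l$. This proves $\A$-continuity.

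If $A\in\A$ and $j(t)\in\overline A$, there are arbitrarily large $i$ with $B_i=A$ and with $t_i$ as close to $t$ as we wish. The free endpoints of these $J_i$ lie in $k^{-1}(A)$ and accumulate at $t$. This proves $\A$-openness.
\endproof

The second lemma concerns maps into a tree. It plays the part of the dissection argument of \cite{tarski}, and its basic step resembles the pinching of \cite{fd}.

\begin{lemma}\label{dissect}
Let $K$ be a closed subset of a metric space $Z$, let $T$ be a tree, and let $u:K\to T$ be continuous. Let $\B$ be a countable family of subsets of $T$. Let $\CC$ be a $\sigma$-discrete family in $Z$ whose members are disjoint from $K$ and have no isolated points. Then $u$ has a continuous extension $v:Z\to T$ such that, for all $C\in\CC$ and $B\in\B$,
$$d(v(C),B)=0\quad\Longrightarrow\quad v(C)\cap B\neq\emptyset.$$
\end{lemma}
\proof
Write $\CC$ as a countable union of discrete families, and let $(\CC_i,B_i)_{i\geq0}$ list all pairs consisting of one of these families and a member of $\B$. We define continuous extensions $v_i$ of $u$ and closed discrete sets $F_i\subset Z$. Take $v_0$ from (A4), and let $F_0=\emptyset$.

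At stage $i$, call $C\in\CC_i$ {\em active} if $d(v_i(C),B_i)<4^{-i}$. For each active $C$ choose $z_C\in C\setminus F_i$ and $b_C\in B_i$ with $d(v_i(z_C),b_C)<4^{-i}$. We can avoid $F_i$ because no nonempty relatively open subset of $C$ is discrete. By (A2) there is a discrete family of open sets $O_C\ni z_C$. Shrink $O_C$ so that it misses $K$, $F_i$ and the other members of $\CC_i$, and so that $v_i$ maps it within $4^{-i}$ of $b_C$. Take a continuous $\lambda_C:Z\to[0,1]$ that is $1$ at $z_C$ and $0$ outside $O_C$. Put
$$v_{i+1}(z)=[v_i(z),b_C]_{\lambda_C(z)}\qquad\text{for }z\in O_C,$$
and $v_{i+1}=v_i$ elsewhere. Obtain $F_{i+1}$ by adding the points $z_C$ to $F_i$.

The map $v_{i+1}$ is continuous, agrees with $v_i$ on $K\cup F_i$, and is within $4^{-i}$ of $v_i$. So the maps $v_i$ converge uniformly to a continuous extension $v$ of $u$. If $C\in\CC_i$ is active at stage $i$, then $v(z_C)=b_C\in B_i$. If it is not, then $v_{i+1}=v_i$ on $C$, and
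$$d(v(C),B_i)\geq4^{-i}-\sum_{l>i}4^{-l}>0.$$
This proves the implication.
\endproof

\section{Combs in $\R^2$}

We use the norm $\|(x_1,x_2)\|=|x_1|+|x_2|$. Put
$$\mathbf a=(0,0),\qquad\mathbf b=(1,0),\qquad Q=[0,1]\times\R,\qquad H=\{0,1\}\times\R.$$
Let $D$ be the set of dyadic rationals in $(0,1)$. The letter $s$ ranges over finite sequences from $D$, and $|s|$ is the length of $s$. Segments are nondegenerate and are parametrized affinely by $[0,1]$.

\begin{lemma}\label{combs}
There are segments $I_s\subset Q$, with summable lengths, such that:

\smallskip\noindent{\bf (comb1)} $I_\emptyset$ runs from $\mathbf a$ to $\mathbf b$, and the other segments miss $H$. For $t\in D$, the segment $I_{st}$ is perpendicular to $I_s$ and starts at the point of $I_s$ with parameter $t$. There are no other intersections between segments.

\smallskip\noindent{\bf (comb2)} Let $d$ be the path metric on $S=\bigcup_sI_s$ obtained by measuring along the segments. Let $\pi:S\cup H\to S$ be the identity on $S$ and send the two lines of $H$ to $\mathbf a$ and $\mathbf b$ respectively. Then $d(\pi x,\pi y)\leq2\|x-y\|$.
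\end{lemma}
\proof
Starting with $F_0=I_\emptyset\cup H$, we add the segments one at a time, each after its parent, obtaining closed sets $F_i$. On $F_0$ the inequality in (comb2) holds with constant $L_0=1$. Suppose that it holds on $F_{i-1}$ with constant $L_{i-1}\geq1$, and that $I_{st}$ is to be attached at the point $x\in I_s$. Choose $r\in(0,1)$ so that the ball of radius $r$ about $x$ meets $F_{i-1}$ only in interior points of the segment $I_s$. Give $I_{st}$ length $\eta_ir$, where $\eta_i=2^{-i-2}$.

Let $y\in I_{st}$ and $w\in F_{i-1}$. If $w$ is in the ball, then $d(y,w)=\|y-w\|$. If it is not, then $\|y-x\|\leq\eta_i\|x-w\|$, and so
$$d(y,\pi w)\leq(\eta_i+L_{i-1})\|x-w\|\leq L_{i-1}\frac{1+\eta_i}{1-\eta_i}\|y-w\|.$$
Thus we may take $L_i=L_{i-1}(1+\eta_i)/(1-\eta_i)$. Finally,
$$\log L_i\leq\sum_{l\geq1}\frac{2\eta_l}{1-\eta_l}\leq\frac47<\log2,$$
which gives (comb2).
\endproof

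\begin{definition}[comb]
The {\em comb of order $n$} is the tree $S_n=\bigcup_{|s|\leq n}I_s$ with the metric $d$. We also put $S_{-1}=\{\mathbf a,\mathbf b\}$.
\end{definition}

Since $\|x-y\|\leq d(x,y)\leq2\|x-y\|$, combs have the topology induced from the plane. If $|s|=n$, then $I_s$ without its endpoints is open in $S_n$. Moreover, $S_n\setminus S_{n-1}$ is dense in $S_n$: its closure contains the segments with $|s|=n$, and a closed set that contains $I_{st}$ for all $t\in D$ contains $I_s$.

\begin{lemma}\label{null}
A map $e$ from $S_n$ to a metric space is continuous if and only if it is continuous on each segment and, for each $\varepsilon>0$, only finitely many of the sets $e(I_s)$ have diameter greater than $\varepsilon$. Consequently, $S_{n+1}$ contains infinitely many pairwise disjoint homeomorphic copies of $S_n$, with diameters tending to zero.
\end{lemma}
\proof
Necessity follows from uniform continuity. For sufficiency use induction on $n$, the case $n=0$ being trivial. On each $I_s$ with $|s|=n$ whose image has diameter at most $\varepsilon$, replace $e$ by its value at the initial point. As $e$ is continuous on $S_{n-1}$ and only finitely many segments with $|s|=n$ are left unchanged, the resulting map is continuous. It is within $\varepsilon$ of $e$, so $e$ is a uniform limit of continuous maps.

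For each $t\in D$, the affine maps $I_s\to I_{ts}$ therefore define an embedding of $S_n$ in $S_{n+1}$. These give the required copies.
\endproof

Let $P_n^0$ and $P_n^1$ consist of the points of $S_n\setminus S_{n-1}$ with rational and irrational parameter, respectively. They are disjoint dense subsets of $S_n$.

\begin{definition}[rich map]
A continuous map $\rho:Z\to S_n$ is {\em rich} if $\rho^{-1}(P_n^0)$ and $\rho^{-1}(P_n^1)$ are both dense in $Z$.
\end{definition}

For example, the identity of $S_n$ is rich.

\begin{lemma}\label{rich}
For each $n\geq0$ there is a rich $3$-Lipschitz map $\rho_n:Q\to S_n$ that agrees with $\pi$ on $S_n\cup H$.
\end{lemma}
\proof
The closed set $K=S_n\cup H$ has measure zero. So we can choose distinct points $z_0,z_1,\dots\in Q\setminus K$ such that both $\{z_{2i}\}$ and $\{z_{2i+1}\}$ are dense in $Q$. We extend the $2$-Lipschitz map $\pi|_K$ to these points in turn. First use (A3) to choose a value at $z_i$ without increasing the Lipschitz constant. Then move this value into $P_n^0$ if $i$ is even, and into $P_n^1$ if $i$ is odd, by at most $2^{-i-1}$ times the distance from $z_i$ to $K\cup\{z_0,\dots,z_{i-1}\}$. This increases the constant by at most $2^{-i-1}$. We obtain a $3$-Lipschitz map on a dense subset of $Q$, and extend it by continuity.
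\endproof

\section{Dynamic sequences of combs and completeness results for $\R^2$}

In the following lemma the rich maps are given in advance. This is what allows one map of the plane to serve for all models.

\begin{lemma}\label{lift}
For each $n\geq0$, let $\rho_n:Z_n\to S_n$ be a rich map on a separable metric space. Let $M=\langle Y,g,V\rangle$ be a model on a connected admissible space, and let $y_0\in Y$. There are functions $j_n:S_n\to Y$ such that:

\smallskip\noindent{\bf (seq1)} $j_0(\mathbf a)=y_0$ and $j_0(\mathbf b)=g(y_0)$;

\smallskip\noindent{\bf (seq2)} $j_{n+1}|_{S_n}=gj_n$;

\smallskip\noindent{\bf (seq3)} $j_n\rho_n$ is $\A_M$-exact;

\smallskip\noindent{\bf (seq4)} every nonempty member of $\A_M$ meets some $j_n(S_n)$.
\end{lemma}
\proof
Write $\A=\A_M$, and choose $y_1,y_2,\dots\in Y$ so that every nonempty member of $\A$ contains one of them. Let $T_0=[0,1]$, and let $k_0:T_0\to Y$ be an $\A$-exact path from $y_0$ to $g(y_0)$. Suppose that $k_{n-1}:T_{n-1}\to Y$ is $\A$-exact. Since $g^{-1}$ takes open members of $\A$ to open members of $\A$, the map $gk_{n-1}$ is $\A$-continuous. By Lemma \ref{grow}, it extends to an $\A$-exact map $k_n$ on a tree $T_n\supset T_{n-1}$, with $k_n(t_n)=y_n$ for some $t_n\in T_n$.

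Next we define continuous maps $q_n:S_n\to T_n$ by recursion. We first prescribe $q_n$ on a closed set $K_n$. Let $K_0=S_{-1}$, $q_0(\mathbf a)=0$ and $q_0(\mathbf b)=1$. For $n\geq1$, let $K_n=S_{n-1}\cup\{w_n\}$ for some $w_n\in S_n\setminus S_{n-1}$, and put $q_n|_{S_{n-1}}=q_{n-1}$ and $q_n(w_n)=t_n$.

For each nonempty $W$ in a countable base of $Z_n$, let $C_W=\rho_n(W)\setminus K_n$. By richness and continuity, $\rho_n(W)\cap P_n^0$ and $\rho_n(W)\cap P_n^1$ are disjoint dense subsets of $\rho_n(W)$. Hence $\rho_n(W)$ has no isolated points. These two subsets miss $S_{n-1}$, and $K_n$ has at most one further point, so $C_W$ is dense in $\rho_n(W)$ and has no isolated points either. Extend $q_n$ to $S_n$ by Lemma \ref{dissect}, taking for $\CC$ the countable family of sets $C_W$ and for $\B$ the family $k_n^{-1}\A$.

The continuous map $q_n\rho_n$ is $\B$-exact. Indeed, suppose that $B\in\B$ and $q_n\rho_n(z)\in\overline B$, and let $W$ be a basic neighborhood of $z$. Then $\rho_n(z)\in\overline{C_W}$, so $d(q_n(C_W),B)=0$. Therefore $q_n(C_W)$ meets $B$, and so does $q_n\rho_n(W)$.

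Put $j_n=k_nq_n$. What we have just shown gives (seq3). On $S_n$ we have $j_{n+1}=k_{n+1}q_n=gk_nq_n$, which is (seq2). The prescribed values give (seq1) and (seq4).
\endproof

We can now prove the main theorem.

\begin{theorem}\label{main}
There is a Lipschitz map $f:\R^2\to\R^2$ with the following property. For every model $M=\langle Y,g,V\rangle$ on an admissible space and every $y_0\in Y$, there is a valuation $V'$ such that the origin of $\langle\R^2,f,V'\rangle$ satisfies the same formulas as $y_0$. If $Y$ is connected, this includes the formulas with $\forall$.
\end{theorem}
\proof
Take the maps $\rho_n$ of Lemma \ref{rich}, and define $f$ on the right half-plane by
$$f(x+n\mathbf b)=\rho_n(x)+(n+1)\mathbf b\qquad(x\in Q,\ n\geq0).$$
On the line shared by the strips $Q+n\mathbf b$ and $Q+(n+1)\mathbf b$, both definitions give $(n+2)\mathbf b$. Extend $f$ to the plane by $f(-x_1,x_2)=f(x_1,x_2)$. It is $3$-Lipschitz on each strip, and hence on $\R^2$.

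Now let $M$ and $y_0$ be given. By Lemma \ref{cone}, it suffices to treat the case where $Y$ is connected. Take the maps $j_n$ of Lemma \ref{lift}, and define $h:\R^2\to Y$ by
$$h(x+n\mathbf b)=j_n\rho_n(x)\qquad(x\in Q,\ n\geq0)$$
and $h(-x_1,x_2)=h(x_1,x_2)$. The definitions agree on the shared lines, because
$$j_n(\mathbf b)=g^{n+1}(y_0)=j_{n+1}(\mathbf a)$$
by (seq1) and (seq2). The strips and their reflections form a locally finite closed cover, so $h$ is $\A_M$-exact by (seq3). Each $\rho_n$ is onto, so by (seq4) the image of $h$ meets every nonempty member of $\A_M$. Since $\rho_{n+1}$ is the identity on $S_n$,
$$hf(x+n\mathbf b)=j_{n+1}\rho_{n+1}\rho_n(x)=j_{n+1}\rho_n(x)=gj_n\rho_n(x)=gh(x+n\mathbf b).$$
By symmetry, $hf=gh$ on the whole plane. Finally $h(\mathbf a)=y_0$, and Lemma \ref{truth} applies.
\endproof

\begin{corollary}\label{dimension}
Let $n\geq2$. For any set of formulas, the following are equivalent: satisfiability on $\R^2$; on $\R^n$; on some locally connected complete metric space; on some admissible space. The same holds for formulas with $\forall$ if the spaces are required to be connected. In particular $\DTL(\R^n)=\DTL(\R^2)$, with or without $\forall$.
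\end{corollary}
\proof
A model on $\R^2$ with map $f$ pulls back to a model on $\R^n$ with map $f\times\mathrm{id}$, by Lemma \ref{truth} applied to the projection. The second condition trivially implies the third, the third implies the fourth by Lemma \ref{examples}, and the fourth implies the first by Theorem \ref{main}.
\endproof

\section{The spaces that have the logic of $\R^2$}

Combs can be detected without `henceforth'. For $n\geq1$, let
$$\theta_n=\nx^nq\wedge\Diamond\nx^n\neg q\wedge\bigwedge_{i<n}\nx^i\Box\left(\nx^{n-i}p_i\wedge\nx\Diamond\nx^{n-i-1}\neg p_i\right).$$
These formulas iterate the idea behind the counterexamples for the real line in \cite{kremer,slav2}.

\begin{lemma}\label{smoothsat}
The formula $\theta_n$ is satisfiable on $\R^{n+1}$ with a $C^\infty$ map.
\end{lemma}
\proof
Let $c_i=(3i,0,\dots,0)$, and let $\pi_i$ be the orthogonal projection onto the span $L_i$ of the first $i+1$ coordinate vectors. Using cutoff functions, choose a smooth $f$ with $f(c_i+x)=c_{i+1}+\pi_i(x)$ for $i<n$ and $x$ in the open unit ball. Then $f^{n-i}(c_i+x)=c_n+\pi_i(x)$ for all $i\leq n$ and all such $x$.

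Put $V(q)=\{c_n\}$ and $V(p_i)=c_n+L_i$. The first two conjuncts hold at $c_0$, and $\nx^{n-i}p_i$ holds at each $c_i+x$. Adding a small nonzero multiple of the $(i+2)$-th coordinate vector to $f(c_i+x)$ gives a point that satisfies $\nx^{n-i-1}\neg p_i$. Hence $c_0\models\theta_n$.
\endproof

\begin{lemma}\label{layers}
Suppose that $\theta_n$ is satisfied in a model $\langle X,f,V\rangle$ with $X$ locally connected. Then there are open sets $U_0,\dots,U_n$, with $U_n=X$ and $f(U_i)\subset U_{i+1}$ for $i<n$, such that the sets $E_i=f^{n-i}(U_i)$ satisfy:

\smallskip\noindent{\bf (lay1)} $U_0$ is connected and $E_0$ has more than one point;

\smallskip\noindent{\bf (lay2)} if $i<n$ and $u\in U_i$, then $f^{n-i-1}$ maps no neighborhood of $f(u)$ into $E_i$.
\end{lemma}
\proof
Let $x\models\theta_n$. For $i=n-1,\dots,0$ in turn, choose a connected open neighborhood $U_i\subset f^{-1}(U_{i+1})$ of $f^i(x)$ on which $\nx^{n-i}p_i\wedge\nx\Diamond\nx^{n-i-1}\neg p_i$ holds. Then $E_0$ meets both $V(q)$ and its complement. Also $E_i\subset V(p_i)$, while $f(u)\models\Diamond\nx^{n-i-1}\neg p_i$ for all $u\in U_i$.
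\endproof

\begin{lemma}\label{embed}
Let $E_0,\dots,E_n$ be subsets of a metric space $X$ such that $E_0$ contains an arc. Suppose that, for every $i<n$, every arc $J\subset E_i$ and every $x\in J$, there are arbitrarily small arcs in $E_{i+1}$ that start at $x$ and end outside $J$. Then $S_n$ embeds in $X$.
\end{lemma}
\proof
By induction on $m\leq n$, we find an embedding $e:S_m\to X$ with $e(I_s)\subset E_m$ whenever $|s|=m$. The case $m=0$ is given. Suppose that we have $e$ for some $m<n$. List as $O_1,O_2,\dots$ the open subintervals, with rational parameters at their ends, of all the segments $I_s$ with $|s|=m$.

We choose pairwise disjoint arcs $\alpha_l\subset E_{m+1}$ of diameter less than $2^{-l}$, such that $\alpha_l$ starts in $e(O_l)$ and has no other point in $e(S_m)$. To choose $\alpha_l$, let $O_l\subset I_s$ and take $x\in e(O_l)$ on none of the earlier arcs. Since $O_l$ is open in $S_m$, a small ball about $x$ misses the earlier arcs and meets $e(S_m)$ only in $e(O_l)$. By hypothesis, this ball contains an arc in $E_{m+1}$ from $x$ to a point outside $e(I_s)$, and therefore outside $e(S_m)$. Let $\alpha_l$ be the part of this arc that begins at its last point in $e(S_m)$.

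The initial points of the $\alpha_l$ form a countable dense set of non-endpoints in each $e(I_s)$ with $|s|=m$. Any two countable dense subsets of $(0,1)$ are related by an increasing homeomorphism of $[0,1]$. So we can reparametrize $e$ on each of these segments in such a way that the initial points are exactly the images of the points with parameter in $D$. Then map each $I_{st}$ homeomorphically onto the corresponding $\alpha_l$, matching initial points. The resulting map on $S_{m+1}$ is injective, and it is continuous by Lemma \ref{null}. By compactness it is an embedding.
\endproof

\begin{theorem}\label{class}
For a locally path-connected metric space $X$, the following are equivalent:

\smallskip\noindent{\bf (a)} every set of formulas satisfiable on an admissible space is satisfiable on $X$;

\smallskip\noindent{\bf (b)} $\DTL(X)\subset\DTL(\R^2)$;

\smallskip\noindent{\bf (c)} $\DTL^\nx$ is complete for $X$, that is, every satisfiable $\hf$-free formula is satisfiable on $X$;

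\smallskip\noindent{\bf (d)} $S_n$ embeds in $X$ for every $n$.

\smallskip\noindent A locally connected complete metric space $X$ has $\DTL(X)=\DTL(\R^2)$ if and only if it satisfies these conditions.
\end{theorem}
\proof
The plane is admissible, so (a) implies (b). Since $\DTL^\nx$ is complete for the plane \cite{fd}, (b) implies (c).

Assume (c), and let $n\geq1$. By Lemma \ref{smoothsat}, $\theta_n$ is satisfiable on $X$. Take the sets $U_i$ and $E_i$ of Lemma \ref{layers}. The set $E_0$ is path-connected and has more than one point, so it contains an arc by (A5). Let $i<n$ and $x=f^{n-i}(u)$ with $u\in U_i$. The images under $f^{n-i-1}$ of small path-connected neighborhoods of $f(u)$ are arbitrarily small path-connected subsets of $E_{i+1}$. Each contains $x$ and, by (lay2), a point outside $E_i$; hence it contains an arc between these points. Lemma \ref{embed} now gives (d).

Assume (d). We first place the combs in $X$, and then define the dynamics.

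\medskip\noindent{\em Placing the combs.}
By Lemma \ref{null} there are embeddings $e_n:S_n\to X$ whose images $C_n$ have diameters tending to zero. Since $S_n\subset S_m$ for $n\leq m$, we may pass to a subsequence at any time, restricting the embeddings and renumbering. Let $X_n$ be the component of $X$ that contains $C_n$. It is open, closed and path-connected, and it has no isolated points. We may assume that the $X_n$ are either all distinct or all equal.

If they are all equal, we arrange that there are pairwise disjoint open sets $O_n$, with $C_n\subset O_n\subset X_0$, and that one of the following holds:

\smallskip\noindent{\bf (i)} the family $\{O_n\}$ is discrete;

\smallskip\noindent{\bf (ii)} the sets $C_n$ converge to a point $x^*\in X_0$.

\smallskip\noindent If the sequence $(e_n(\mathbf a))$ has no cluster point, then $\{C_n\}$ is a locally finite family of compact sets. Some subsequence is then pairwise disjoint, hence discrete, and (A2) gives (i). In this case let $x^*$ be any point of $X_0$. Otherwise we may assume that the $C_n$ converge to a point $x^*$. By Lemma \ref{null}, we can replace each $C_n$ by a copy of $S_n$ inside $C_{n+1}$ that avoids $x^*$. A subsequence then lies in pairwise disjoint open annuli about $x^*$, which gives (ii).

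In both cases choose paths $\beta_n:[0,1]\to X_0$ from $e_n(\mathbf a)$ to $x^*$. In case (ii), local path-connectedness allows us to make their diameters tend to zero.

\medskip\noindent{\em Defining the dynamics.}
Let a set of formulas hold at a point $y_0$ of a model $M=\langle Y,g,V\rangle$ on an admissible space, which we may take to be connected. Lemma \ref{lift}, applied to the identity maps of the combs, gives $\A_M$-exact maps $j_n:S_n\to Y$ satisfying (seq1) and (seq2).

Use Lemma \ref{dissect} to extend $e_n^{-1}:C_n\to S_n$ to a continuous map $r_n:X_n\to S_n$. Here $\B=j_n^{-1}\A_M$, and $\CC$ consists of the sets $W\setminus C_n$ with $W$ in a $\sigma$-discrete base of $X_n$. We claim that $r_n$ is $\B$-exact. Let $B\in\B$ and $r_n(x)\in\overline B$. If $x\in C_n$, then $x$ is in the closure of $e_n(B)\subset r_n^{-1}(B)$. If $x\notin C_n$, then every basic neighborhood $W$ of $x$ has $d(r_n(W\setminus C_n),B)=0$ and so meets $r_n^{-1}(B)$. This proves the claim, and it follows that $j_nr_n$ is $\A_M$-exact.

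We now find pairwise disjoint open sets $G_n$, with $C_n\subset G_n\subset X_n$, and a continuous $f:X\to X$ that equals $e_{n+1}r_n$ on $G_n$. Let $f$ be the identity outside $\bigcup_nX_n$. If the $X_n$ are distinct, take $G_n=X_n$. If they are equal, choose continuous functions $\lambda_n:X_0\to[0,2]$ that are $0$ on an open neighborhood $G_n$ of $C_n$ and $2$ outside $O_n$. Put
$$f_n(x)=\begin{cases}
e_{n+1}\big([r_n(x),\mathbf a]_{\lambda_n(x)}\big)&\text{if }\lambda_n(x)\leq1,\\
\beta_{n+1}(\lambda_n(x)-1)&\text{if }\lambda_n(x)\geq1.
\end{cases}$$
Each $f_n$ is continuous on $X_0$ and equals $x^*$ outside $O_n$. Let $f=f_n$ on $O_n$, and $f=x^*$ on the rest of $X_0$. In case (i), $f$ is continuous because $\{O_n\}$ is discrete. In case (ii), the $f_n$ converge uniformly to the constant $x^*$, so $f|_{X_0}$ is the uniform limit of the continuous maps obtained by using only finitely many of them.

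The set $Z=\bigcup_nG_n$ is open, and $f(G_n)\subset C_{n+1}\subset G_{n+1}$. Define $h:Z\to Y$ by $h=j_nr_n$ on $G_n$. Then $h$ is $\A_M$-exact, $h(e_0(\mathbf a))=y_0$, and on $G_n$ we have
$$hf=j_{n+1}r_{n+1}e_{n+1}r_n=j_{n+1}r_n=gj_nr_n=gh.$$
Lemma \ref{truth} gives (a).

\medskip
Finally, a locally connected complete metric space $X$ is locally path-connected by (A5), and $\DTL(\R^2)\subset\DTL(X)$ by Corollary \ref{dimension}. For such a space, (b) is therefore equivalent to equality.
\endproof

\begin{corollary}
Let $X$ be a nonempty locally connected complete metric space with no isolated points and no open subset homeomorphic to $\R$. Then $\DTL(X)=\DTL(\R^2)$.
\end{corollary}
\proof
No arc in $X$ has interior points, since otherwise one of its open subintervals would be open in $X$. By (A5), Lemma \ref{embed} applies for every $n$ with $E_0=\dots=E_n=X$.
\endproof

The corollary covers all metrizable manifolds and all Banach spaces of dimension at least two, as well as the Hilbert cube, the Sierpi\'nski carpet and gasket, and the Menger sponge. Its hypothesis is not necessary, as the disjoint union of the combs shows. The line and all finite graphs fail (d), since $S_1$ has infinitely many branch points.

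\section{Incompleteness results}

The Lipschitz map of Theorem \ref{main} cannot be replaced by $C^1$ maps, even if the map may depend on the formula and the plane is replaced by any fixed Euclidean space.

\begin{theorem}
The formula $\theta_n$ is satisfiable on $\R^N$ with a $C^1$ map if and only if $N>n$. Hence the logics of $C^1$ maps on $\R^N$ form a strictly decreasing chain, already in the $\hf$-free fragment, and each properly contains $\DTL(\R^2)$. The same holds for $C^\infty$ maps.
\end{theorem}
\proof
Taking products with an identity map shows that the logics decrease as $N$ grows. Together with Lemma \ref{smoothsat}, it shows that $\theta_n$ is satisfiable with a $C^\infty$ map when $N>n$.

Conversely, suppose that $\theta_n$ is satisfied on $\R^N$ with a $C^1$ map $f$, and take the sets $U_i$ and $E_i$ of Lemma \ref{layers}. Let $m_i$ be the maximum rank of the derivative of $f^{n-i}$ on $U_i$. Then $m_0\geq1$ by (lay1), $m_n=N$, and $m_i\leq m_{i+1}$ by the chain rule.

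Suppose that $m_i=m_{i+1}=m$. Put $F=f^{n-i-1}$, and choose $u\in U_i$ at which $Ff$ has rank $m$. Then $F$ has rank $m$ at $f(u)$. As this rank is maximal on $U_{i+1}$, it is constant near $f(u)$. By the constant rank theorem, $F$ maps a neighborhood of $f(u)$ into an embedded $m$-dimensional $C^1$ submanifold $L$. Near $u$, the map $Ff$ is a submersion into $L$, so $E_i$ contains a neighborhood of $Ff(u)$ in $L$. By continuity, $F$ maps a neighborhood of $f(u)$ into $E_i$, contrary to (lay2). Thus $1\leq m_0<\dots<m_n=N$, and so $N>n$.

For the remaining claims, note that $\neg\theta_N$ is valid for $C^1$ maps of $\R^N$ and fails for a $C^\infty$ map of $\R^{N+1}$. By Corollary \ref{dimension}, $\neg\theta_N\notin\DTL(\R^2)$, while $\DTL(\R^2)\subset\DTL(\R^N)$.
\endproof

Neither half of admissibility can be omitted from Theorem \ref{main}. For local connectedness this follows from \cite[Section 7]{fd}, where a formula valid on $\R^2$ is refuted on a locally compact metric space. For cluster-completeness we use Baire category, whose relevance to $\DTL$ is known from \cite{metric}. Write $\mathsf F$ for $\neg\hf\neg$, let $\delta=\neg\Diamond p\wedge\nx\Diamond p$, and consider
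$$\psi=\Box\big(q\wedge\hf(q\leftrightarrow\nx\neg q)\wedge\mathsf F\delta\wedge\Diamond\neg\mathsf F(\delta\wedge q)\wedge\Diamond\neg\mathsf F(\delta\wedge\neg q)\big).$$

Suppose that the five conjuncts hold throughout a nonempty open set $U\subset\R^2$. Along an orbit starting in $U$, the variable $q$ holds exactly at even times. The sets $U\cap f^{-n}V(\delta)$ are $F_\sigma$ and cover $U$, so one of them contains a nonempty open set. Depending on the parity of $n$, either $\mathsf F(\delta\wedge q)$ or $\mathsf F(\delta\wedge\neg q)$ holds throughout that set. This contradicts one of the last two conjuncts, so $\psi$ is not satisfiable on $\R^2$.

On the other hand, order $\N\times\N$ by letting $(m,t)$ precede $(m',t')$ when $m\leq m'$ and $t=t'$. Put $g(m,t)=(m,t+1)$, let $p$ hold when $m<t$, and let $q$ hold when $t$ is even. Then $\delta$ holds exactly when $m=t$, and it follows that $(0,0)\models\psi$. Thus Theorem \ref{main} does not extend to all locally connected spaces, or even to all Kripke frames.

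\appendix
\section{Notions from topology}

A {\em cluster point} of a sequence is a point each of whose neighborhoods contains terms with arbitrarily large index. A family of sets is {\em discrete} if every point has a neighborhood meeting at most one of them, and {\em $\sigma$-discrete} if it is a countable union of discrete families. An {\em arc} is a homeomorphic image of $[0,1]$. The distance $d(A,B)$ is the infimum of the distances between points of $A$ and points of $B$; it is infinite if either set is empty. We use the following results.

\medskip\noindent{\bf (A1)} Every completely metrizable space and every locally compact Hausdorff space is a $G_\delta$ subspace of a compact Hausdorff space \cite{eng}.

\medskip\noindent{\bf (A2)} A metric space has a $\sigma$-discrete base, and every discrete family of closed sets in it can be enlarged to a discrete family of open sets \cite{eng}.

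\medskip\noindent{\bf (A3)} A Lipschitz map from a subset of a metric space into a tree extends to the whole space with the same constant. This holds because trees are hyperconvex \cite{kirk,ap}.

\medskip\noindent{\bf (A4)} A continuous map from a closed subset of a metric space into a tree extends continuously to the whole space. To see this, embed the tree isometrically in a Banach space, extend by Dugundji's theorem \cite{dug}, and retract onto the tree by (A3).

\medskip\noindent{\bf (A5)} A locally connected complete metric space is locally path-connected (the Mazurkiewicz--Moore--Menger theorem). In a metric space, the image of a path with distinct endpoints contains an arc between them \cite[\S50]{kur}.

\begin{thebibliography}{99}

\bibitem{ap} N.~Aronszajn and P.~Panitchpakdi. Extension of uniformly continuous transformations and hyperconvex metric spaces. {\em Pacific Journal of Mathematics}, 6:405--439, 1956.

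\bibitem{arte} S.~Artemov, J.~Davoren and A.~Nerode. Modal logics and topological semantics for hybrid systems. Technical Report MSI 97-05, Cornell University, 1997.

\bibitem{jungle} J.~Boudou, M.~Di\'eguez, D.~Fern\'andez-Duque and P.~Kremer. Exploring the jungle of intuitionistic temporal logics. {\em Theory and Practice of Logic Programming}, 21, 2021. arXiv:1912.12895.

\bibitem{dm} F.~G.~Dorais and C.~Mummert. Stationary and convergent strategies in Choquet games. {\em Fundamenta Mathematicae}, 209:59--79, 2010.

\bibitem{dug} J.~Dugundji. An extension of Tietze's theorem. {\em Pacific Journal of Mathematics}, 1:353--367, 1951.

\bibitem{eng} R.~Engelking. {\em General Topology}. Heldermann, 1989.

\bibitem{fd} D.~Fern\'andez-Duque. Dynamic topological completeness for $\R^2$. arXiv:2611.12499.

\bibitem{metric} D.~Fern\'andez-Duque. Dynamic topological logic of metric spaces. {\em Journal of Symbolic Logic}, 77:308--328, 2012.

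\bibitem{kirk} W.~A.~Kirk. Hyperconvexity of $\R$-trees. {\em Fundamenta Mathematicae}, 156:67--72, 1998.

\bibitem{kremer} P.~Kremer and G.~Mints. Dynamic topological logic. {\em Annals of Pure and Applied Logic}, 131:133--158, 2005.

\bibitem{kur} K.~Kuratowski. {\em Topology}, volume II. Academic Press, 1968.

\bibitem{tarski} J.~C.~C.~McKinsey and A.~Tarski. The algebra of topology. {\em Annals of Mathematics}, 45:141--191, 1944.

\bibitem{slav2} S.~Slavnov. Two counterexamples in the logic of dynamic topological systems. Technical Report TR-2003015, 2003.

\bibitem{slav} S.~Slavnov. On completeness of dynamic topological logic. {\em Moscow Mathematical Journal}, 5:477--492, 2005.

\bibitem{vooijs} N.~C.~Vooijs and D.~Fern\'andez-Duque. Axiomatizability of Alexandrov dynamic topological logic. In {\em LICS 2026}, LIPIcs, article 81, 2026.

\end{thebibliography}

\end{document}
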